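\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Approximability Dichotomy\\ for the Six-vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cai, Liu and Lu on
approximating the partition function of the six-vertex model. The algorithm
softens the ice rule and reverses one edge at a time. Its spectral gap comes
from a sum-of-squares identity at a single vertex, and the argument covers the
whole disordered phase, which Chen and Liu recently reached by more general
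methods. Hardness in the ordered phases follows from a direct reduction from
\textsc{Max-Cut}.
\end{abstract}

\section{Introduction}\label{sec:intro}

The six-vertex model describes the positions of hydrogen atoms in ice and
similar crystals. A state is an orientation of a 4-regular graph $G$ that obeys
the \emph{ice rule}: every vertex has two incoming and two outgoing edges. Label
the half-edges at each vertex $1,2,3,4$. Given $a,b,c\ge0$, the six possible
sets of incoming half-edges are weighted as follows.
\begin{equation}\label{eq:six}
\begin{array}{c|ccc}
\text{incoming set}&\{1,2\}\text{ or }\{3,4\}&\{1,4\}\text{ or }\{2,3\}
&\{1,3\}\text{ or }\{2,4\}\\ \hline
\text{weight}&a&b&c
\end{array}
\end{equation}
The weight of a state is the product of its vertex weights, and the partition
function $Z(G;a,b,c)$ is the total weight of all states.

The model goes back to Pauling~\cite{Pau35}, and Lieb~\cite{Lieb67} solved it on
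the square lattice. On general graphs, exact evaluation is \#P-hard outside a few
special cases~\cite{CFX18}. The first approximation result is due to Mihail and
Winkler~\cite{MW96}, who gave a fully polynomial randomized approximation scheme
(FPRAS) for the number of Eulerian orientations, the case $a=b=c=1$.

On the square lattice the model is ordered when one weight exceeds the sum of
the other two, and disordered when the weights satisfy the strict triangle
inequalities~\cite{Bax82}. The complexity of approximation changes at the same
threshold.

\begin{thm}\label{thm:main}
Let $a,b,c\ge0$.
\begin{enumerate}
\item[(i)] If $a\le b+c$, $b\le a+c$ and $c\le a+b$, then $Z(G;a,b,c)$ has an
FPRAS. In particular, it has one if $a^2\le b^2+c^2$, $b^2\le a^2+c^2$ and
$c^2\le a^2+b^2$.
\item[(ii)] If one of $a,b,c$ exceeds the sum of the other two, and that sum is
positive, then $Z(G;a,b,c)$ has no FPRAS unless $\mathrm{RP}=\mathrm{NP}$.
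\end{enumerate}
\end{thm}

The FPRAS also allows different weights at different vertices. The proviso in
(ii) is needed: if two weights vanish, each vertex only forces equalities and
disequalities between edge directions, and $Z$ is computable in polynomial time.

Theorem~\ref{thm:main} is known, and our contribution is its proof. Cai, Liu and
Lu~\cite{CLL19} proved (i) under the squared inequalities and (ii) for positive
weights. Their algorithm runs a Markov chain on states with up to two defective
edges. Its analysis combines a multicommodity flow, a closure theorem for
gadgets, and a self-reduction. The flow can be replaced by McQuillan's theory of
windable functions~\cite{McQ13}, and in the same region the problem reduces to
counting perfect matchings~\cite{CL20}. Chen and Liu~\cite[Corollary~C.16]{CL26}
obtained the full range of (i) from their FPRAS for subset convolutions of
log-concave measures. (That FPRAS also counts common bases of two matroids, for
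which see also~\cite{OAI26}.) They relax a hard constraint, bound the spectral
gap of the relaxed model by the Bochner method, and then solve a convex program
to find external fields under which the constraint holds often enough. For
hardness, \cite{CLL19} reduces from independent set, using a twelve-node locking
gadget whose nodes include chains of two different lengths. Cai, Liu, Lu and
Yu~\cite{CLLY20} later used \textsc{Max-Cut}, with four-way connections and a
locking device, for the eight-vertex model. They also treated the case of one
zero weight.

We take from Chen and Liu the plan of softening a constraint and applying the
Bochner method. The new ingredient is one explicit softening of the ice rule,
with a parameter $\lambda\in[0,1]$, for which two short calculations do all the
work (Section~\ref{sec:soft}).
\begin{itemize}
\item The softened model is an average of Ising models on disjoint cycles. So its
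partition function changes by at most a constant factor when $\lambda$ changes by
$1/|E|$.
\item Its vertex weights satisfy a quadratic inequality with slack $\lambda$. So
reversing one edge at a time mixes rapidly.
\end{itemize}
In Section~\ref{sec:fpras} we lower $\lambda$ from $1$ to $0$ in $|E|$ equal
steps and obtain the FPRAS. No flows, closure theorems, external fields or theory
of log-concave polynomials are needed. In Section~\ref{sec:hard} we prove
hardness by representing each vertex of a \textsc{Max-Cut} instance as a cycle of
double edges.

\section{Preliminaries}\label{sec:prelim}

\subsection{Six-Vertex Model on Half-Edges}

Let $G=(V,E)$ be 4-regular, with loops and parallel edges allowed, and put
$m=|E|=2|V|$. Let $H$ be the set of half-edges and $H_v=\{1,2,3,4\}$ the set of
those at $v$. We regard an edge as a pair of half-edges, and an orientation as
the set $\tau\subseteq H$ of its heads. Thus $\tau$ contains exactly one
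half-edge of each edge. Let $\Omega$ be the set of \emph{all} $2^m$ orientations.
We write $\tau^e$ for $\tau$ with the edge $e$ reversed, and $S-i$ for
$S\setminus\{i\}$.

The \emph{signature} $f_v$ of a vertex is the function on subsets of $H_v$ that is
given by~\eqref{eq:six} on sets of size two and vanishes on all others. Then
\[
Z=\sum_{\tau\in\Omega}\ \prod_{v\in V}f_v(\tau\cap H_v).
\]
As in~\cite{CLL19}, $\mathcal F_\le$ denotes the set of signatures whose weights
satisfy the three triangle inequalities. Weights are rational numbers, or fixed
reals that can be computed to $\ell$ bits in time polynomial in $\ell$.

\subsection{Approximation Algorithms}

An FPRAS for $Z$ takes an instance and $\varepsilon\in(0,1)$, runs in time
polynomial in the input size and $1/\varepsilon$, and with probability at least
$3/4$ returns $Y$ with $|Y-Z|\le\varepsilon Z$.

We use one textbook fact about Markov chains~\cite[Chapter~12]{LP17}. Let $P$ be
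irreducible and reversible with respect to $\pi$, with $P(x,x)\ge1/2$ for all
$x$, and suppose that its second largest eigenvalue is at most $1-\gamma$. Then
for every state $x$,
\begin{equation}\label{eq:mixing}
\|P^T(x,\cdot)-\pi\|_{\mathrm{TV}}\le\frac{\exp(-\gamma T)}{\min_y\pi(y)}.
\end{equation}

\section{Softening Theorems}\label{sec:soft}

Suppose that every $f_v$ lies in $\mathcal F_\le$. If some $f_v$ is identically
zero, then $Z=0$. Otherwise rescale so that $a+b+c=2$ at each vertex, which
multiplies $Z$ by a known factor. The triangle inequalities now say that
$a,b,c\le1$, so $(1-a,1-b,1-c)$ is a probability vector.

A \emph{pairing} at $v$ is one of the three partitions of $H_v$ into two pairs.
Choose the pairing $\{S,H_v\setminus S\}$ with probability $p_v(S)=1-f_v(S)$.
(These are the pairing weights of~\cite{CLL19}; the use of pairings goes back at
least to~\cite{LV88,MW96}.) Call a pair \emph{bad} for $S\subseteq H_v$ if $S$
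contains both or neither of its half-edges. For $\lambda\in[0,1]$ put
$\theta=1-\lambda^2$, and define the softened signature
\begin{equation}\label{eq:soft}
f_{v,\lambda}(S)=\E\bigl[\lambda^{\text{number of pairs bad for }S}\bigr]=
\begin{cases}
1-\theta\,p_v(S)&\text{if }|S|=2,\\
\lambda&\text{if }|S|\in\{1,3\},\\
\lambda^2&\text{if }|S|\in\{0,4\}.
\end{cases}
\end{equation}
These values lie in $[\lambda^2,1]$ and are nondecreasing in $\lambda$. For every
$S\subseteq H$, whether or not it is an orientation, let
\[
w_\lambda(S)=\prod_{v\in V}f_{v,\lambda}(S\cap H_v),
\qquad\text{and let}\qquad
Z_\lambda=\sum_{\tau\in\Omega}w_\lambda(\tau).
\]
Then $Z_0=Z$ and $Z_1=2^m$.

\begin{thm}\label{thm:slow}
If $0\le\lambda'\le\lambda\le1$, then
$Z_\lambda\le(1+\lambda-\lambda')^m\,Z_{\lambda'}$.
\end{thm}

\begin{thm}\label{thm:curv}
Let $0<\lambda\le1$ and $w=w_\lambda$. For all $S\subseteq H$ and
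$z\in\mathbb R^S$,
\begin{equation}\label{eq:curv}
\Bigl(\sum_{i}w(S-i)\,z_i\Bigr)^2\ \ge\
w(S)\Bigl(\sum_{i\ne j}w(S-i-j)\,z_iz_j+\lambda\sum_{i}w(S-i)\,z_i^2\Bigr),
\end{equation}
where $i,j$ range over $S$ and the sum over $i\ne j$ is over ordered pairs.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Choose the pairings at all vertices independently. Following them from edge to
edge splits $E$ into circuits. Traverse a circuit of length $\ell$, and record for
each edge whether $\tau$ points along the traversal. A pair on the circuit is bad
exactly when the records of its two edges differ. So the sum of
$\lambda^{\text{number of bad pairs}}$ over the orientations of the circuit is
\[
\operatorname{tr}\begin{pmatrix}1&\lambda\\ \lambda&1\end{pmatrix}^{\ell}
=(1+\lambda)^\ell+(1-\lambda)^\ell .
\]
The lengths of the circuits add up to $m$, so
\begin{equation}\label{eq:loops}
\frac{Z_\lambda}{(1+\lambda)^m}
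=\E\prod_{\text{circuits }C}
\biggl(1+\Bigl(\frac{1-\lambda}{1+\lambda}\Bigr)^{|C|}\biggr).
\end{equation}
The right side is nonincreasing in $\lambda$, and
$(1+\lambda)/(1+\lambda')\le1+\lambda-\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $D_w(S)$ be the left side of~\eqref{eq:curv} minus the right side. If $i$ and
$j$ lie at different vertices, then $w(S-i)\,w(S-j)=w(S)\,w(S-i-j)$, so the terms
$z_iz_j$ cancel. Hence
\[
\frac{D_w(S)}{w(S)^2}
=\sum_{v\in V}\frac{D_{f_{v,\lambda}}(S\cap H_v)}{f_{v,\lambda}(S\cap H_v)^2},
\]
and it is enough to show that $D=D_{f_{v,\lambda}}(S)\ge0$ for $S\subseteq H_v$.
Write $s=\sum_iz_i$ and substitute~\eqref{eq:soft}.
\begin{itemize}
\item If $|S|\le1$, then $D=0$.
\item If $|S|=2$, then
$D=\lambda^2s^2-f_{v,\lambda}(S)\,\lambda^2s^2=\theta\lambda^2p_v(S)\,s^2$.
\item If $|S|=3$, put $p_i=p_v(S-i)$ and $\bar z=\sum_ip_iz_i$. Since
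$\sum_ip_i=1$,
\[
D=(s-\theta\bar z)^2-\lambda^2\Bigl(s^2-\theta\sum_ip_iz_i^2\Bigr)
=\theta(s-\bar z)^2+\theta\lambda^2\sum_ip_i(z_i-\bar z)^2 .
\]
\item If $|S|=4$, put $p_{ij}=p_v(S-i-j)$. Since $\sum_{j\ne i}p_{ij}=1$ for each
$i$,
\[
D=\lambda^2s^2-\lambda^2\Bigl(\sum_{i\ne j}(1-\theta p_{ij})z_iz_j
+\lambda^2\sum_iz_i^2\Bigr)
=\theta\lambda^2\sum_{i<j}p_{ij}(z_i+z_j)^2 .
\]
\end{itemize}
In each case $D\ge0$.
\end{proof}

\begin{rem}
In the terminology of~\cite[Section~1.2]{CL26}, inequality~\eqref{eq:curv} says
that $w_\lambda$ has downward $\lambda$-spectral curvature. The triangle
inequalities enter both proofs only through $p_v\ge0$.
\end{rem}

\section{FPRAS}\label{sec:fpras}

The following theorem implies Theorem~\ref{thm:main}(i).

\begin{thm}\label{thm:fpras}
There is an FPRAS for $Z$ when each vertex carries its own signature from
$\mathcal F_\le$.
\end{thm}

Fix $0<\lambda\le1$, write $w=w_\lambda$, and let
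$\pi_\lambda(\tau)=w(\tau)/Z_\lambda$. The Markov chain $P_\lambda$ on $\Omega$
picks a uniformly random edge $e$ and reverses it with probability
\[
\frac\lambda2\cdot\frac{w(\tau\setminus e)}{w(\tau)}.
\]
The set $\tau\setminus e$ is $\tau$ with one half-edge removed, so
by~\eqref{eq:soft} this probability lies in $(0,1/2]$. The chain is therefore
irreducible and stays put with probability at least $1/2$. It is reversible with
respect to $\pi_\lambda$ because $\tau\setminus e=\tau^e\setminus e$.

We bound its spectral gap by the discrete Bochner method~\cite{BCDP06}. The next
lemma is a version for orientations of the Poincar\'e inequality of Chen and
Liu~\cite{CL26}, which in turn builds on~\cite{GJM26}.

\begin{lem}\label{lem:gap}
The second largest eigenvalue of $P_\lambda$ is at most $1-\lambda^2/m$.
\end{lem}

\begin{proof}
For $g\colon\Omega\to\mathbb R$ write $\nabla_eg(\tau)=g(\tau)-g(\tau^e)$. Then
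$P_\lambda=I-\frac{\lambda}{2m}L$, where
\[
Lg(\tau)=\sum_{e\in E}\frac{w(\tau\setminus e)}{w(\tau)}\,\nabla_eg(\tau).
\]
Let $\langle g,h\rangle=\sum_\tau w(\tau)g(\tau)h(\tau)$. Grouping $\tau$ with
$\tau^e$ gives
$2\langle g,Lg\rangle=\sum_e\sum_\tau w(\tau\setminus e)(\nabla_eg(\tau))^2$.

Apply Theorem~\ref{thm:curv} to $S=\tau$, with $z_i=\nabla_eg(\tau)$ when $i$ is
the head of $e$. Dividing by $w(\tau)$ and summing over $\tau$, we get
\[
\langle Lg,Lg\rangle\ \ge\
\sum_{e\ne e'}\sum_{\tau}w\bigl(\tau\setminus(e\cup e')\bigr)\,
\nabla_eg(\tau)\,\nabla_{e'}g(\tau)\ +\ 2\lambda\langle g,Lg\rangle .
\]
For fixed $e\ne e'$, split $\Omega$ into groups
$\{\tau,\tau^e,\tau^{e'},\tau^{ee'}\}$. On each group the weight
$w(\tau\setminus(e\cup e'))$ is constant, and the four values of
$\nabla_eg\,\nabla_{e'}g$ add up to
\[
\bigl(g(\tau)-g(\tau^e)-g(\tau^{e'})+g(\tau^{ee'})\bigr)^2\ge0 .
\]
Hence $\langle Lg,Lg\rangle\ge2\lambda\langle g,Lg\rangle$. Taking $g$ to be an
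eigenfunction shows that every positive eigenvalue of $L$ is at least $2\lambda$.
By irreducibility, $L$ has only one other eigenvalue, a simple zero.
\end{proof}

The rest is the usual product estimator, with a schedule like the one Jerrum and
Sinclair used for the Ising model~\cite{JS93}.

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
For $k=1,\dots,m$ let $R_k=w_{(k-1)/m}/w_{k/m}$, a function from $\Omega$ to
$[0,1]$. By Theorem~\ref{thm:slow}, its mean under $\pi_{k/m}$ is
\[
\rho_k=\frac{Z_{(k-1)/m}}{Z_{k/m}}\ge\Bigl(1+\frac1m\Bigr)^{-m}>\frac13 .
\]
Moreover $Z=2^m\prod_k\rho_k$. Let $Y_k$ be the average of $R_k$ over
$N=\lceil48m/\varepsilon^2\rceil$ samples from $\pi_{k/m}$, with all samples
independent, and output $Y=2^m\prod_kY_k$. Then $\E Y=Z$. Since $R_k^2\le R_k$,
we have $\E Y_k^2\le(1+3/N)\rho_k^2$, and so
\[
\frac{\operatorname{Var}Y}{Z^2}\le\Bigl(1+\frac3N\Bigr)^m-1
\le\exp\Bigl(\frac{\varepsilon^2}{16}\Bigr)-1\le\frac{\varepsilon^2}{8}.
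\]
By Chebyshev's inequality, $|Y-Z|>\varepsilon Z$ with probability at most $1/8$.

It remains to produce the samples. For $\lambda=k/m$ we have
$\lambda^m\le w_\lambda\le1$, so $\min_\tau\pi_\lambda(\tau)\ge(2m)^{-m}$. Put
$\eta=1/(10mN)$. By Lemma~\ref{lem:gap} and~\eqref{eq:mixing}, running
$P_\lambda$ from any orientation for
\[
\Bigl\lceil\frac{m^3}{k^2}\Bigl(m\ln(2m)+\ln\frac1\eta\Bigr)\Bigr\rceil
\]
steps gives a sample within total variation distance $\eta$ of $\pi_\lambda$.
Using such samples adds at most $1/10$ to the failure probability. The total is
below $1/4$, which leaves room to simulate the random choices with fair bits. In
all, the algorithm takes $O(m^5\varepsilon^{-2}\log(m/\varepsilon))$ steps of the
chains.
\end{proof}

\begin{rem}
Irrational weights can be rounded first. By~\eqref{eq:loops}, $Z_0$ is the
expectation of $2^{\text{number of circuits}}\in[1,2^m]$. So replacing each $p_v$
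by a rational distribution within total variation distance $\delta2^{-m}/|V|$
changes $Z_0$ by a relative error of at most $\delta$.
\end{rem}

\section{Hardness}\label{sec:hard}

\begin{thm}\label{thm:hard}
If one of $a,b,c$ exceeds the sum of the other two, and that sum is positive,
then $Z(G;a,b,c)$ has no FPRAS unless $\mathrm{RP}=\mathrm{NP}$.
\end{thm}

The idea is that a long cycle of double edges strongly prefers to be oriented all
one way, and so acts as a spin. One extra vertex makes two such spins prefer to
disagree. Chains of double edges were used for amplification in~\cite{CLL19},
\textsc{Max-Cut} was the source problem in~\cite{CLLY20}, and circuits meeting at
a vertex served as Ising spins in~\cite{CL20}.

\begin{proof}
Relabeling the half-edges permutes $a,b,c$ arbitrarily. After relabeling and
scaling we may assume that $a=1$, $b>0$ and $b+c<1$. Fix a positive integer $C$
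with $(b+c)^C\le b/16$. Then $b^C\le1/16$.

We reduce from \textsc{Max-Cut}, which is NP-complete~\cite{GJS76} in the
following form. Given a graph with $n$ vertices, none isolated, and an integer
$s\ge0$ less than its number of edges, is there a bipartition that leaves at most
$s$ edges uncut? Replace each edge by $t=Cn$ parallel copies. Call the resulting
multigraph $K$, let $M$ be its number of edges, and put $k=CM$.

\smallskip\noindent\emph{Construction.}
For each vertex $u$ of $K$, of degree $d$, form a \emph{ring} of $dk$ vertices,
in which half-edges $3,4$ of each vertex are joined to half-edges $1,2$ of the
next. Call this direction \emph{forward}. Divide the ring into $d$ \emph{chains}
of $k$ consecutive vertices, and assign the $d$ double edges between chains to the
$d$ edges of $K$ at $u$.

For each edge $uv$ of $K$, take one edge from each of the two double edges
assigned to it, and route both through a new \emph{contact} vertex
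(Figure~\ref{fig:contact}). Going forward, the edge from the ring of $u$ enters by
half-edge $1$ and leaves by $3$, and the edge from the ring of $v$ enters by $4$
and leaves by $2$. The result is a 4-regular graph $G$ of polynomial size, with
$2M$ chains and $M$ contacts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \Y/\R in {1/u,-1/v}{
  \foreach \X/\A in {-4/1,-2.8/2,-1.6/3,1.6/4,2.8/5,4/6}
    {\node[dot] (\R\A) at (\X,\Y) {};}
  \foreach \A/\B in {1/2,2/3,4/5,5/6}{
    \draw (\R\A) to[bend left] (\R\B);
    \draw (\R\A) to[bend right] (\R\B);}
  \draw (\R3) -- (\R4);
  \node at (-4.6,\Y) {$\cdots$};
  \node at (4.6,\Y) {$\cdots$};
  \node at (-6.2,\Y) {ring of $\R$};
}
\node[dot] (x) at (0,0) {};
\draw (u3) -- node[pos=0.75,above] {\scriptsize 1} (x);
\draw (u4) -- node[pos=0.75,above] {\scriptsize 3} (x);
\draw (v3) -- node[pos=0.75,below] {\scriptsize 4} (x);
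\draw (v4) -- node[pos=0.75,below] {\scriptsize 2} (x);
\end{tikzpicture}
\caption{The contact for an edge $uv$. Forward is from left to right.}
\label{fig:contact}
\end{figure}

\smallskip\noindent\emph{Counting states.}
Consider one chain, together with the two edges at each of its ends. By the ice
rule, every pair of edges along it contains the same number of forward edges. If
this number is $0$ or $2$, call the chain \emph{locked}. There are two locked
orientations, each of weight $1$. If the number is $1$, there are two choices for
the first pair, and then two continuations at each vertex, of weights $b$ and $c$.
So the unlocked orientations have total weight $2\rho$, where
$\rho=(b+c)^k\le(b/16)^M$.

A state of $G$ is determined by its restrictions to the chains, and each contact
has weight at most $1$. Hence the states with an unlocked chain have total weight
at most
\[
(2+2\rho)^{2M}-2^{2M}\le16^M\rho\le b^M .
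\]

Now suppose that all chains are locked. Consecutive chains share an edge, so each
ring points entirely forward or entirely backward. These states therefore
correspond exactly to the bipartitions $\sigma$ of $K$. At a contact, the incoming
set is $\{1,4\}$ or $\{2,3\}$ if the two rings agree, and $\{1,2\}$ or $\{3,4\}$
if they disagree. The weight is $b$ in the first case and $1$ in the second. Thus
\[
0\ \le\ Z(G;1,b,c)-\sum_\sigma b^{\text{number of edges of $K$ uncut by }\sigma}
\ \le\ b^M .
\]

On a yes-instance this gives $Z\ge b^{ts}$. On a no-instance, since $t(s+1)\le M$
and $b^t\le16^{-n}$, it gives $Z\le(2^n+1)\,b^{t(s+1)}\le b^{ts}/5$. An FPRAS with
$\varepsilon=1/2$ distinguishes the two cases. Then
$\mathrm{NP}\subseteq\mathrm{BPP}$, which implies
$\mathrm{RP}=\mathrm{NP}$~\cite{Ko82}.
\end{proof}

This proves Theorem~\ref{thm:main}(ii).

\section{Open problems}

The reduction in Section~\ref{sec:hard} does not preserve planarity, so it leaves
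aside the ordered phases on plane graphs with cyclically labeled half-edges. We
also do not know whether the softening~\eqref{eq:soft} leads to a deterministic
approximation scheme, or how far the running time can be lowered.

\begin{thebibliography}{CLLY20}
\small

\bibitem[Bax82]{Bax82}
R.~J. Baxter. \emph{Exactly Solved Models in Statistical Mechanics}. Academic
Press, 1982.

\bibitem[BCDP06]{BCDP06}
A.-S. Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta. Spectral gap estimates for
interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.},
232(1):222--258, 2006.

\bibitem[CFX18]{CFX18}
J.-Y. Cai, Z.~Fu, and M.~Xia. Complexity classification of the six-vertex model.
\emph{Inform. and Comput.}, 259:130--141, 2018.

\bibitem[CL20]{CL20}
J.-Y. Cai and T.~Liu. Counting perfect matchings and the eight-vertex model. In
\emph{ICALP}, 2020. arXiv:1904.10493.

\bibitem[CL26]{CL26}
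X.~Chen and K.~Liu. An FPRAS for counting common bases of two matroids.
arXiv:2610.06724, 2026.

\bibitem[CLL19]{CLL19}
J.-Y. Cai, T.~Liu, and P.~Lu. Approximability of the six-vertex model. In
\emph{SODA}, 2019. arXiv:1712.05880.

\bibitem[CLLY20]{CLLY20}
J.-Y. Cai, T.~Liu, P.~Lu, and J.~Yu. Approximability of the eight-vertex model. In
\emph{CCC}, 2020. arXiv:1811.03126.

\bibitem[GJM$^+$26]{GJM26}
A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller. A
simple proof of rapid mixing on random regular graphs beyond uniqueness.
arXiv:2606.27545, 2026.

\bibitem[GJS76]{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph
problems. \emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem[JS93]{JS93}
M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising
model. \emph{SIAM J. Comput.}, 22(5):1087--1116, 1993.

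\bibitem[Ko82]{Ko82}
K.-I. Ko. Some observations on the probabilistic algorithms and NP-hard problems.
\emph{Inform. Process. Lett.}, 14(1):39--43, 1982.

\bibitem[Lie67]{Lieb67}
E.~H. Lieb. Residual entropy of square ice. \emph{Phys. Rev.}, 162:162--172, 1967.

\bibitem[LP17]{LP17}
D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. American
Mathematical Society, second edition, 2017.

\bibitem[LV88]{LV88}
M.~Las Vergnas. On the evaluation at $(3,3)$ of the Tutte polynomial of a graph.
\emph{J. Combin. Theory Ser. B}, 45(3):367--372, 1988.

\bibitem[McQ13]{McQ13}
C.~McQuillan. Approximating Holant problems by winding. arXiv:1301.2880, 2013.

\bibitem[MW96]{MW96}
M.~Mihail and P.~Winkler. On the number of Eulerian orientations of a graph.
\emph{Algorithmica}, 16:402--414, 1996.

\bibitem[Ope26]{OAI26}
OpenAI. Approximate counting of common bases of two matroids. Preprint, September
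2026. \texttt{github.com/openai/math}.

\bibitem[Pau35]{Pau35}
L.~Pauling. The structure and entropy of ice and of other crystals with some
randomness of atomic arrangement. \emph{J. Amer. Chem. Soc.}, 57(12):2680--2684,
1935.

\end{thebibliography}

\end{document}
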